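\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\RG}{\mathrm G}
\newcommand{\RH}{\mathrm H}
\newcommand{\RI}{\mathrm I}
\newcommand{\RN}{\mathrm N}
\newcommand{\RP}{\mathrm P}
\newcommand{\rk}{\mathrm k}
\newcommand{\rf}{\mathrm f}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\Iaut}{\mathrm I^{\mathrm{aut}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
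\DeclareMathOperator{\av}{av}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Betti--Whittaker periods and duality]{A short proof of the duality relation for Betti--Whittaker periods of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jin, Liu and Sun that compares the Betti--Whittaker periods of a cohomological tamely isobaric representation with those of its contragredient. The exact Archimedean sign is read off from a product of minors, without Rankin--Selberg integrals. The periods are constructed without an analysis of Franke's filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Chen \cite{C24} found, under regularity assumptions, that the Betti--Whittaker periods of a cohomological cuspidal representation of $\GL_n$ over $\Q$ and of its contragredient differ by a power of a Gauss sum. Jin, Liu and Sun \cite[Theorem 1.3]{JLS26} proved this over every number field, for all cohomological tamely isobaric representations, and with an exact sign. Castellano, Chen, Darshan and Raghuram \cite{CCDR} independently treated cuspidal representations, in both the bottom and the top degree. The purpose of this article is to give a simpler proof of the theorem of Jin, Liu and Sun in its full generality. No result of \cite{JLS26} or \cite{CCDR} is used.

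\subsection{Archimedean representations and their cohomology}

Let $\rk$ be a number field with $r_1$ real and $r_2$ complex places, and with ad\`ele ring $\A=\rk_\infty\times\A_\rf$. Let $\RG=\GL_n$ over $\rk$, and let $\RN$ be its upper triangular unipotent subgroup. Put
\[
b:=r_1\Big\lfloor\frac{n^2}{4}\Big\rfloor+r_2\frac{n(n-1)}2,\qquad
\delta_n:=(-1)^{r_1m(m+1)/2},\qquad m:=\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
Fix a non-trivial character $\psi$ of $\rk\backslash\A$, and set $\psi_\RN(u):=\psi(\sum_i u_{i,i+1})$. Let $\CW_\infty$ and $\CW_\rf$ be the representations of $\RG(\rk_\infty)$ and $\RG(\A_\rf)$ smoothly induced from $\psi_\RN$. Let $\CF$ be the space of regular functions on $\RG(\rk\otimes_\Q\C)$ that are left invariant under $\RN(\rk\otimes_\Q\C)$. It contains each irreducible algebraic representation once. (In \cite{JLS26} these three spaces are limits over all $\psi$ along isomorphisms. We work with their $\psi$-components.)

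Let $\g$ be the complexified Lie algebra of $\RG(\rk_\infty)$, and $K_\infty$ the standard maximal compact subgroup. We abbreviate $\RH^q(V):=\RH^q(\g,K_\infty^0;V)$. Fix a character $\varepsilon$ of $K_\infty/K_\infty^0=\pi_0(\rk_\infty^\times)$, and denote $\varepsilon$-eigenspaces by a subscript.

For each irreducible $F\subset\CF$ there is exactly one irreducible $\pi\subset\CW_\infty$ with $\RH^*_\varepsilon(F\otimes\pi)\ne0$, and $\RH^b_\varepsilon(F\otimes\pi)$ is then a line (Proposition \ref{class}). We write $F=F_\pi$, and we write $\pi=\pi_\varepsilon$ when $F$ is trivial. Fix a generator $\kappa_\varepsilon$ of $\RH^b_\varepsilon(\pi_\varepsilon)$. The translation map of Proposition \ref{transl} gives generators
\[
\kappa_{\varepsilon,\pi}:=\iota_\pi(\kappa_\varepsilon)\in\RH^b_\varepsilon(F_\pi\otimes\pi).
\]

\subsection{Tamely isobaric representations}

Let $\Pi=\Sigma_1\boxplus\dots\boxplus\Sigma_r$ be an isobaric representation of $\RG(\A)$, with $\Sigma_i$ cuspidal on $\GL_{n_i}(\A)$. Let $e_i$ be the real number for which $\Sigma_i\otimes|\det|^{-e_i}$ is unitary, and order the summands so that $e_1\ge\dots\ge e_r$. One calls $\Pi$ \emph{tamely isobaric} if
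\begin{equation}\label{tame}
\Sigma_i\ne\Sigma_j\quad\text{and}\quad\Sigma_i\ne\Sigma_j\otimes|\det|\qquad(i\ne j).
\end{equation}
Let $\CR$ be the set of tamely isobaric $\Pi$ such that $\Pi_\infty$ has a Whittaker model $\pi_\Pi\subset\CW_\infty$ with $\RH^*_\varepsilon(F_\Pi\otimes\pi_\Pi)\neq0$ for some irreducible $F_\Pi\subset\CF$. This is the set $\CR^{\mathrm{coti}}_\varepsilon$ of \cite{JLS26}.

Let $\RP$ be the standard parabolic subgroup of type $(n_1,\dots,n_r)$, and let $\Sigma:=\bigotimes_i\Sigma_i$. For $\Pi\in\CR$, Eisenstein series identify the normalized induction $\RI(\Pi):=\Ind_{\RP(\A)}^{\RG(\A)}\Sigma$ with a space $\Iaut(\Pi)$ of automorphic forms (Proposition \ref{eis}). Put
\[
H_\Pi:=\RH^b_\varepsilon(F_\Pi\otimes\Iaut(\Pi)),\qquad
L_\Pi:=\RH^b_\varepsilon(F_\Pi\otimes\pi_\Pi)^\vee .
\]
The Whittaker coefficient
\[
\jmath(\varphi)(g):=\int_{\RN(\rk)\backslash\RN(\A)}\varphi(ug)\psi_\RN(u)^{-1}\,du\qquad(\text{total volume }1)
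\]
maps $\Iaut(\Pi)$ to $\pi_\Pi\otimes\CW_\rf$. By Lemma \ref{hol} it gives an isomorphism of lines
\begin{equation}\label{Lambda}
L_\Pi\xrightarrow{\ \sim\ }\Hom_{\RG(\A_\rf)}(H_\Pi,\CW_\rf),\qquad
\alpha\mapsto\Lambda_\alpha:=(\alpha\otimes1)\circ\jmath .
\end{equation}

\subsection{Actions of $\Aut(\C)$}

The space $\CF$ has a natural $\Q$-form. Hence so does the Betti cohomology
\[
\RH^b(\CX):=\varinjlim_{K_\rf}\RH^b(\CX/K_\rf,\CF),\qquad \CX:=\RG(\rk)\backslash\RG(\A)/K_\infty^0,
\]
and $\Aut(\C)$ acts on it. It also acts on $\CR$. Each $H_\Pi$ is a subspace of $\RH^b(\CX)$, and $\sigma(H_\Pi)=H_{{}^\sigma\Pi}$ (Proposition \ref{betti}).

For $\sigma\in\Aut(\C)$, let $t_\sigma\in\widehat\Z^\times\subset\A_\rf^\times$ be the value of the cyclotomic character, so that $\sigma(\psi(x))=\psi(t_\sigma x)$ on $\A_\rf$. With $\mathbf t(a):=\diag(a^{n-1},\dots,a,1)$, the action on $\CW_\rf$ is
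\[
(\sigma W)(g):=\sigma\big(W(\mathbf t(t_\sigma)^{-1}g)\big).
\]
The rule $\Lambda_{\sigma\alpha}=\sigma\circ\Lambda_\alpha\circ\sigma^{-1}$ now defines $\sigma$-linear bijections $L_\Pi\to L_{{}^\sigma\Pi}$.

\subsection{The period relation}

Fix an $\Aut(\C)$-equivariant section $\Pi\mapsto\varpi(\Pi)\in L_\Pi\setminus\{0\}$ over $\CR$ (Lemma \ref{section}). The Betti--Whittaker period, as defined in \cite{JLS26} after \cite{Mah,RS08}, is
\[
\Omega_\varepsilon(\Pi;\varpi,\kappa_\varepsilon):=\langle\varpi(\Pi),\kappa_{\varepsilon,\pi_\Pi}\rangle\in\C^\times .
\]

Let $w_n\in\mathrm{SO}(n)$ be the antidiagonal matrix with entry $(-1)^{i-1}$ in row $i$. The MVW-involution
\[
\theta(g):=w_n\,g^{-t}\,w_n^{-1}
\]
fixes $w_n$, and preserves $\RN$, $\psi_\RN$ and $K_\infty$. It acts on functions by $\theta f:=f\circ\theta$, and on cochains by $(\theta\phi)(\xi):=\theta(\phi(d\theta\,\xi))$. We shall see that $\CR$ is stable under $\Pi\mapsto\Pi^\vee$, and that $\imath_\psi(\alpha):=\alpha\circ\theta$ maps $L_\Pi$ onto $L_{\Pi^\vee}$. Define a second section by
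\[
\breve\varpi_\psi(\Pi^\vee):=\mathscr G(\omega_\Pi,\psi)^{1-n}\,\imath_\psi(\varpi(\Pi)),
\]
where $\mathscr G(\omega_\Pi,\psi)$ is the Gauss sum of the central character of $\Pi$.

\begin{thm}[Jin--Liu--Sun]\label{main}
The section $\breve\varpi_\psi$ is $\Aut(\C)$-equivariant. For all $\Pi\in\CR$,
\begin{equation}\label{exact}
\Omega_\varepsilon(\Pi^\vee;\breve\varpi_\psi,\delta_n\kappa_\varepsilon)
=\mathscr G(\omega_\Pi,\psi)^{1-n}\,\Omega_\varepsilon(\Pi;\varpi,\kappa_\varepsilon).
\end{equation}
The following function on $\CR$ is $\Aut(\C)$-equivariant:
\begin{equation}\label{ratio}
\Pi\mapsto\frac{\Omega_\varepsilon(\Pi^\vee;\varpi,\kappa_\varepsilon)}{\mathscr G(\omega_\Pi,\psi)^{1-n}\,\Omega_\varepsilon(\Pi;\varpi,\kappa_\varepsilon)} .
\end{equation}
\end{thm}

The idea of transporting both rational structures by $\theta$ is due to \cite{JLS26} and \cite{CCDR}, and the formal argument of Section \ref{secmvw} is theirs. What we simplify are the two substantial steps of \cite{JLS26}.

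The first is the proof that $\theta$ acts on $\kappa_\varepsilon$ by $\delta_n$. In \cite[Section 6]{JLS26} this is an induction on $n$, based on the functional equation of Rankin--Selberg integrals, their $\varepsilon$-factors, and Sun's non-vanishing theorem \cite{Sun}. In Section \ref{secsign} we use a principal series that is itself $\theta$-stable. At a real place, an explicit product of minors on the flag manifold maps to a nonzero vector of the minimal $K$-type, and Jacobi's identity gives the sign. The device behind this is Zuckerman--Jantzen translation \cite{Zu}, started at the most singular infinitesimal character. Translations of principal series were used in the study of these periods by Li, Liu and Sun \cite{LLS}.

The second is the construction of the periods for non-cuspidal $\Pi$, without which the theorem has no meaning. In \cite[Sections 3 and 4]{JLS26} it passes through Franke's filtration, almost square-integrable forms, the residual spectrum, and a theorem on standard modules. Section \ref{secglobal} replaces these with Wigner's lemma and the spanning theorem of Franke and Schwermer, which is also an input to \cite{JLS26}. Special cases of that construction are due to Grobner \cite{G18} and Chen \cite{C26}.

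\section{Preliminaries}

This section recalls the known facts that enter the definitions above.

\subsection{Generic cohomological representations}

Let $\K=\R$ or $\C$, and put $b_\R:=\lfloor n^2/4\rfloor$, $b_\C:=n(n-1)/2$ and $\ell:=\lfloor n/2\rfloor$. We denote normalized parabolic induction by $\times$. For $k\geq2$, let $D_k$ be the discrete series of $\GL_2(\R)$ that is trivial on positive scalars and has $\mathrm{SO}(2)$-weights $\pm k,\pm(k+2),\dots$.

The Langlands parameter of an irreducible Casselman--Wallach representation $\pi$ of $\GL_n(\K)$ restricts to $\C^\times$ as a sum of characters $z^{a_i}\bar z^{a_i'}$. We call the pairs $(a_i,a'_i)$ the \emph{type} of $\pi$.

\begin{prp}\label{class}
The representation $\pi$ is generic and cohomological if and only if its type can be numbered so that
\begin{equation}\label{nested}
a_1>\dots>a_n,\qquad a'_1<\dots<a'_n,\qquad a_i,a_i'\in\Z+\tfrac{n-1}2 .
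\end{equation}
Given an irreducible algebraic $F$ and a character of $\pi_0(\K^\times)$, there is exactly one such $\pi$ for which this character occurs in $\RH^*(F\otimes\pi)$. The cohomology vanishes below degree $b_\K$, and the character occurs once in that degree. For trivial $F$, up to a twist by $\sgn\circ\det$ when $\K=\R$,
\begin{equation}\label{pin}
\pi=\begin{cases}
(z/|z|)^{n-1}\times(z/|z|)^{n-3}\times\dots\times(z/|z|)^{1-n},&\K=\C,\\
D_n\times D_{n-2}\times\dots\times D_2,&\K=\R,\ n\text{ even},\\
D_n\times D_{n-2}\times\dots\times D_3\times\sgn^\ell,&\K=\R,\ n\text{ odd}.
\end{cases}
\end{equation}
\end{prp}

\begin{proof}
By Wigner's lemma we may assume that the $a_i$ are distinct elements of $\Z+\frac{n-1}2$, and likewise the $a'_i$. By \cite[Theorem 6.2]{Vo}, $\pi$ is generic exactly when its standard module is irreducible.

Suppose that $\K=\R$ and that $\pi$ is generic and cohomological. Then at most one inducing factor is a character. Indeed, if $\chi,\chi'$ were two, we could place them next to each other. Delorme's lemma \cite[III.3.3]{BW} would then force $|\cdot|\chi/\chi'$ to be algebraic. Thus $\chi/\chi'=x^p\,\sgn$ with $0\ne p\in\Z$, and $\chi\times\chi'$ would be reducible. Condition \eqref{nested} also allows at most one character over $\R$.

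For the standard modules that remain, the irreducibility criterion (classical over $\C$, due to Speh over $\R$; see \cite{Moe}) reads $(a_i-a_j)(a'_i-a'_j)<0$ for all $i\neq j$. This is \eqref{nested}. The cohomology is given by Delorme's lemma. The Weyl group element that contributes depends only on the order of the exponents, so the computation is the one made for the tempered case in \cite[Lemme 3.14]{Clo}.
\end{proof}

\subsection{Translations}

The next result is \cite[Proposition 1.1]{JLS25}; the essentially tempered case is \cite[Proposition 2.1]{LLS}. It is what defines $\kappa_{\varepsilon,\pi}$.

\begin{prp}\label{transl}
Let $\pi\subset\CW_\infty$ be irreducible with $\RH^*_\varepsilon(F_\pi\otimes\pi)\neq0$. There is a unique $\RG(\rk_\infty)$-map $\iota_\pi:\pi_\varepsilon\to F_\pi\otimes\pi$ that is compatible with evaluation at the identity. It induces an isomorphism on cohomology.
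\end{prp}

\subsection{Gauss sums}

Let $\omega$ be a character of $\A_\rf^\times$, or the finite part of a Hecke character. Choose $y\in\A_\rf^\times$ so that $x\mapsto\psi(yx)$ and $\omega$ have equal conductors. Then $\mathscr G(\omega,\psi)$ is the average of $\omega(yx)^{-1}\psi(yx)$ over the integral units $x$ of $\A_\rf$. It is nonzero, and the substitution $x\mapsto t_\sigma^{-1}x$ gives
\begin{equation}\label{gauss}
\sigma(\mathscr G(\omega,\psi))=\sigma(\omega(t_\sigma))\,\mathscr G(\sigma\circ\omega,\psi).
\end{equation}

\section{Construction of the periods}\label{secglobal}

Throughout this section $\Pi\in\CR$. We work with $K_\infty$-finite vectors, which does not affect cohomology. The $\Sigma_i$ are generic, so $\RI(\Pi)_\infty$ has the same constituents as the standard module of $\Pi_\infty$. That module is irreducible, and therefore $\RI(\Pi)_\infty\cong\pi_\Pi$.

\subsection{Eisenstein series}

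Let $x_i$ be $\log|\det|$ of the $i$-th block of the Levi factor of $\RP(\A)$, extended to $\RG(\A)$ by the Iwasawa decomposition. For $\phi\in\RI(\Pi)$ and $s\in\C^r$, let $E(s,\phi)$ be the Eisenstein series of $e^{s\cdot x}\phi$. The following lemma is the usual Langlands--Shahidi computation, and is proved in the same way in \cite{JLS26}.

\begin{lem}\label{hol}
The series $E(s,\phi)$ is holomorphic at $s=0$. The map $\phi\mapsto\jmath(E(0,\phi))$ is the tensor product of an isomorphism $\RI(\Pi)_\infty\to\pi_\Pi$ with a generator of the one-dimensional space $\Hom_{\RG(\A_\rf)}(\RI(\Pi)_\rf,\CW_\rf)$.
\end{lem}

\begin{proof}
Let $i<j$. The complete $L$-function $L(z,\Sigma_i\times\Sigma_j^\vee)$ has a pole only where $\Sigma_j$ equals $\Sigma_i\otimes|\det|^z$ or $\Sigma_i\otimes|\det|^{z-1}$ \cite{JS,MW89}. By \eqref{tame} it is finite at $0$ and at $1$, and so are the partial $L$-functions $L^S$. Since $e_i\geq e_j$, neither $L$ nor $L^S$ vanishes at $1$ \cite{JS,S81}.

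Up to $\varepsilon$-factors, each intertwining operator in the constant terms of $E(s,\phi)$ is a product of quotients
\[
L(s_i-s_j,\Sigma_i\times\Sigma_j^\vee)\big/L(1+s_i-s_j,\Sigma_i\times\Sigma_j^\vee)\qquad(i<j)
\]
and a normalized operator. The latter is holomorphic at $0$ because $e_1\geq\dots\geq e_r$ \cite[Proposition I.10]{MW89}. So the constant terms are holomorphic at $0$, and hence so is $E(s,\phi)$ \cite[IV.1.9]{MW95}.

If $\phi$ is factorizable and spherical outside a large finite set $S$, its Whittaker coefficient is $\prod_{i<j}L^S(1,\Sigma_i\times\Sigma_j^\vee)^{-1}$ times a product over $S$ of nonzero local Whittaker functionals \cite[Chapter 7]{S10}. Together with Rodier's uniqueness theorem for induced representations \cite{Ro}, this gives the second assertion.
\end{proof}

We define $\Iaut(\Pi):=\{E(0,\phi):\phi\in\RI(\Pi)\}$.

\subsection{Cohomology in the bottom degree}

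Let $\CA$ be the space of automorphic forms on $\RG(\A)$. For an isobaric $\Pi'$, let $\CA_{\Pi'}$ be the subspace of forms with the cuspidal support of $\Pi'$. We use two general theorems.
\begin{itemize}
\item[(A)] \cite[Section 1.3 and Theorem 1.4]{FS} One has $\CA=\bigoplus_{\Pi'}\CA_{\Pi'}$. The space $\CA_{\Pi'}$ is spanned by the Taylor coefficients at $0$ of $p(s)E(s,\phi)$, $\phi\in\RI(\Pi')$, where $p$ is a nonzero polynomial that clears the poles near $0$.
\item[(B)] \cite[Theorem 18]{F} The de Rham map $\RH^b(\CF\otimes\CA)\to\RH^b(\CX)$ is an isomorphism.
\end{itemize}
These are usually stated modulo the central subgroup $\R_{>0}$. That subgroup is a direct factor of $\RG(\rk)\backslash\RG(\A)$, and the versions above follow by the Poincar\'e lemma for polynomials in $\log|\det|$. Let $Z(\g)$ be the center of the enveloping algebra.

\begin{prp}\label{eis}
The space $\Iaut(\Pi)$ is isomorphic to $\RI(\Pi)$, and it consists of all $Z(\g)$-eigenvectors in $\CA_\Pi$. In particular it depends only on $\Pi$. The natural map
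\[
\RH^b(F_\Pi\otimes\Iaut(\Pi))\to\RH^b(\CF\otimes\CA_\Pi)
\]
is an isomorphism.
\end{prp}

\begin{proof}
Write $F=F_\Pi$, $I=\RI(\Pi)$ and $J=\Ind_{\RP(\A)}^{\RG(\A)}(\C[x_1,\dots,x_r]\otimes\Sigma)$. By Lemma \ref{hol} we may take $p=1$ in (A). So the equivariant map
\[
\CE:J\to\CA_\Pi,\qquad x^\nu\phi\mapsto\partial_s^\nu E(s,\phi)|_{s=0},
\]
is surjective. The constant term of $\CE(\varphi)$ along $\RP$ is $\varphi$ plus terms attached to non-trivial permutations of the $\Sigma_i$. As the $\Sigma_i$ are distinct, $\CE$ is also injective.

The operators $\partial_i=\partial/\partial x_i$ are endomorphisms of the representation $J$, with common kernel $I$. An element $z\in Z(\g)$ acts on the space $e^{s\cdot x}I$ by a polynomial $p_z(s)$, and hence on $J$ by $p_z(\partial_1,\dots,\partial_r)$. The infinitesimal character of $I$ is regular, and Weyl group invariants give local coordinates at a regular point. So the $p_z$ realize every finite jet at $s=0$. Consequently:
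\begin{equation}\label{jet}
\text{on any finite subset of $J$, $\partial_i$ agrees with some $z$ such that $p_z(0)=0$.}
\end{equation}
This shows that the $Z(\g)$-eigenvectors of $J$ lie in $I$. Such a $z$ annihilates $F^\vee$, so it acts by zero on $\RH^*(F\otimes J)$ by Wigner's lemma \cite[I.4]{BW}. A cocycle involves only finitely many vectors, so \eqref{jet} shows that $\partial_i$ acts by zero as well.

Now consider the exact sequence $0\to I\to J\xrightarrow{(\partial_i)}J^r$. The image and the cokernel of the last map are filtered by degree, with graded pieces that are sums of copies of $I$. After tensoring with $F$ they therefore have no cohomology below degree $b$. Hence
\[
0\to\RH^b(F\otimes I)\to\RH^b(F\otimes J)\xrightarrow{\ 0\ }\RH^b(F\otimes J)^r
\]
is exact. The other summands of $\CF$ contribute nothing, again by Wigner's lemma.
\end{proof}

\subsection{The action on Betti cohomology}

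\begin{prp}\label{betti}
The space $H_\Pi$ embeds in $\RH^b(\CX)$. For $\sigma\in\Aut(\C)$, there is a unique isobaric ${}^\sigma\Pi$ whose components are the $\sigma$-twists of those of $\Pi$ at almost all places. It belongs to $\CR$, and $\sigma(H_\Pi)=H_{{}^\sigma\Pi}$.
\end{prp}

\begin{proof}
The embedding comes from (A), (B) and Proposition \ref{eis}. Uniqueness is strong multiplicity one for isobaric representations \cite{JS}.

Each $\Sigma_i\otimes|\det|^{(n-n_i)/2}$ is regular algebraic. By \cite[Th\'eor\`eme 3.13]{Clo} it has a cuspidal $\sigma$-twist, which we write as $\Sigma_i'\otimes|\det|^{(n-n_i)/2}$. Put ${}^\sigma\Pi:=\boxplus_i\Sigma_i'$. Twisting by $\sigma$ commutes with unnormalized induction and with integral powers of $|\det|$. Thus ${}^\sigma\Pi$ has the required unramified components and satisfies \eqref{tame}.

By purity \cite[Lemme 4.9]{Clo}, the type of $\Sigma_i$ at an embedding $\eta:\rk\to\C$ has the form $\{(a,2e_i-a):a\in A_i^\eta\}$. By Clozel's theorem the corresponding set for $\Sigma_i'$ is $A_i^{\sigma^{-1}\eta}$. The number $e_i$ is the mean of all the $a$ over all embeddings, so it is unchanged. The type of ${}^\sigma\Pi$ at $\eta$ is therefore the type of $\Pi$ at $\sigma^{-1}\eta$. By \eqref{nested}, $({}^\sigma\Pi)_\infty$ is generic and cohomological.

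By (A), (B) and strong multiplicity one, $\RH^b(\CF\otimes\CA_\Pi)$ is the set of classes in $\RH^b(\CX)$ that, for almost all $v$, are generalized eigenvectors of the spherical Hecke algebra with the eigenvalues of $\Pi_v$. Since $\sigma$ commutes with $\RG(\A_\rf)\times\pi_0(\rk_\infty^\times)$, it carries the $\varepsilon$-part of this space onto the $\varepsilon$-part of $\RH^b(\CF\otimes\CA_{{}^\sigma\Pi})$. Proposition \ref{eis} does not involve $\varepsilon$, so it applies to ${}^\sigma\Pi$. It gives ${}^\sigma\Pi\in\CR$ and $\sigma(H_\Pi)=H_{{}^\sigma\Pi}$.
\end{proof}

\subsection{Equivariant sections}

\begin{lem}\label{section}
There is an $\Aut(\C)$-equivariant section $\Pi\mapsto\varpi(\Pi)\in L_\Pi\setminus\{0\}$.
\end{lem}

\begin{proof}
Working orbit by orbit, it suffices to find a nonzero $\Lambda$ in the line \eqref{Lambda} that is fixed by the stabilizer $\Gamma$ of $\Pi$. For $W\in\CW_\rf$, let $\av(W)$ be the average of $W(\mathbf t(a))$ over $a\in\widehat\Z^\times$. This is a finite average, and $\av(\sigma W)=\sigma(\av(W))$.

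If $\Lambda\neq0$, then $\av\circ\Lambda\ne0$. Indeed, take $W$ in the image with $W(1)\neq0$. For $n=1$ we are done. For $n\geq2$, the value of $\av$ on the right translate of $W$ by $1+xE_{12}$ is $\int_{\widehat\Z^\times}\psi(ax)W(\mathbf t(a))\,da$. As a function of $x\in\A_\rf$ this is the Fourier transform of a nonzero measure, so it is not identically zero.

The space $H_\Pi$ is spanned by $\Gamma$-fixed vectors: take reduced echelon bases of its intersections with the finite-dimensional rational subspaces of $\RH^b(\CX)$. So we can choose a fixed vector $u$ and scale $\Lambda$ so that $\av(\Lambda u)=1$. For $\sigma\in\Gamma$, the map $\sigma\Lambda\sigma^{-1}$ satisfies the same normalization, and hence equals $\Lambda$.
\end{proof}

\section{The MVW-involution}\label{secmvw}

The following local statement is proved in Section \ref{secsign}.

\begin{thm}\label{sign}
The involution $\theta$ acts on $\RH^b(\pi_\varepsilon)$ as the scalar $\delta_n$.
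\end{thm}

Here $\theta\pi_\varepsilon=\pi_\varepsilon$ by uniqueness, because $\theta$ acts trivially on $K_\infty/K_\infty^0$. The map $(\theta\otimes\theta)\circ\iota_\pi\circ\theta$ has the property that characterizes $\iota_{\theta\pi}$. So Theorem \ref{sign} gives
\begin{equation}\label{kappa}
\theta(\kappa_{\varepsilon,\pi})=\delta_n\,\kappa_{\varepsilon,\theta\pi}.
\end{equation}
This is the description of $\imath_\psi$ by means of $\delta_n$ given in \cite[Section 1.4]{JLS26}.

\begin{proof}[Proof of Theorem \ref{main}]
Inverse transpose takes $\Pi_\infty$ and each $\Sigma_i$ to their contragredients. Hence $\Pi^\vee\in\CR$, $\theta\pi_\Pi=\pi_{\Pi^\vee}$ and $\theta\CA_\Pi=\CA_{\Pi^\vee}$. By Proposition \ref{eis}, $\theta\,\Iaut(\Pi)=\Iaut(\Pi^\vee)$, and so $\theta H_\Pi=H_{\Pi^\vee}$. Since $\theta$ preserves $\psi_\RN$, it commutes with $\jmath$. Thus
\[
\Lambda_{\imath_\psi(\alpha)}=\theta\circ\Lambda_\alpha\circ\theta\qquad(\alpha\in L_\Pi).
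\]

On $\RH^b(\CX)$, the map $\theta$ is induced by a homeomorphism of $\CX$ and a rational automorphism of $\CF$. It therefore commutes with every $\sigma\in\Aut(\C)$. In particular ${}^\sigma(\Pi^\vee)=({}^\sigma\Pi)^\vee$.

On $\CW_\rf$ we use $\theta(\mathbf t(a))=a^{1-n}\mathbf t(a)$. If $W$ transforms under the center by $\omega_\Pi$, this gives $\sigma\theta W=\sigma(\omega_\Pi(t_\sigma))^{n-1}\,\theta\sigma W$. Put $\gamma_\Pi:=\mathscr G(\omega_\Pi,\psi)^{1-n}$. By \eqref{gauss} we get $\sigma(\gamma_\Pi\,\theta W)=\gamma_{{}^\sigma\Pi}\,\theta\sigma W$. Therefore
\[
\sigma\circ(\gamma_\Pi\,\theta\Lambda_\alpha\theta)\circ\sigma^{-1}
=\gamma_{{}^\sigma\Pi}\,\theta\,(\sigma\Lambda_\alpha\sigma^{-1})\,\theta .
\]
With $\alpha=\varpi(\Pi)$, this says that $\breve\varpi_\psi$ is equivariant.

By \eqref{kappa},
\[
\langle\breve\varpi_\psi(\Pi^\vee),\delta_n\kappa_{\varepsilon,\pi_{\Pi^\vee}}\rangle
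=\gamma_\Pi\langle\varpi(\Pi),\delta_n\theta\kappa_{\varepsilon,\pi_{\Pi^\vee}}\rangle
=\gamma_\Pi\langle\varpi(\Pi),\kappa_{\varepsilon,\pi_\Pi}\rangle ,
\]
which is \eqref{exact}. It follows that \eqref{ratio} equals $\delta_n\,\varpi(\Pi^\vee)/\breve\varpi_\psi(\Pi^\vee)$. This is a sign times a quotient of equivariant sections, so it is equivariant.
\end{proof}

\section{Proof of Theorem \ref{sign}}\label{secsign}

By the K\"unneth formula we may work at one place. Let $G=\GL_n(\K)$, with upper triangular Borel subgroup $B$, unipotent radical $N$, and $K=\mathrm O(n)$ or $\mathrm U(n)$. Let $\p$ be the complexified space of symmetric or Hermitian matrices, and write $b=b_\K$. Multiplication of Whittaker functions by $\sgn\circ\det$ commutes with $\theta$ and with $G^0$. So we may assume that $\pi$ is the representation \eqref{pin}, realized in its Whittaker model. We show that $\theta$ acts on the whole cochain space $\Hom_{K^0}(\wedge^b\p,\pi)$ by $1$ if $\K=\C$, and by $(-1)^{m(m+1)/2}$ if $\K=\R$.

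\begin{lem}\label{jacquet}
Let $\chi$ be a character of $B$ with $\chi\circ\theta=\chi$. Then every continuous $G$-map $\Ind_B^G\chi\to\pi$ commutes with $\theta$.
\end{lem}

\begin{proof}
Let $\delta_B$ be the modulus character. The Jacquet integral
\[
\lambda_s(h)=\int_Nh(w_nu)\psi_\RN(u)^{-1}\,du,\qquad h\in\Ind_B^G(\chi\delta_B^s),
\]
converges for $\mathrm{Re}(s)\gg0$ and continues holomorphically to $\C$. For each $s$ it spans the space of continuous Whittaker functionals \cite[Theorem 15.4.1]{W}. The involution $\theta$ preserves $w_n$, $\psi_\RN$ and $du$. So $\lambda_s\circ\theta=\lambda_s$ in the range of convergence, and hence at $s=0$. The given map is a multiple of $h\mapsto(g\mapsto\lambda_0(g.h))$, and the lemma follows.
\end{proof}

\subsection{The complex case}

The inducing character $\chi$ in \eqref{pin} is $\theta$-stable. By Lemma \ref{jacquet} we may compute in $\Ind_B^G\chi$. By Frobenius reciprocity, a cochain $\phi$ is determined by the functional $\xi\mapsto\phi(\xi)(1)$ on the $\chi$-weight space of the compact diagonal torus in $\wedge^b\p$. Here $\p=\mathfrak{gl}_n(\C)$ and $\chi$ is the sum of the positive roots. So this weight space is the line $\wedge^b\n$, where $\n$ consists of the strictly upper triangular matrices. Hence $\theta$ acts on cochains by $\det(d\theta|_\n)$.

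We have $d\theta(E_{ij})=(-1)^{i+j+1}E_{n+1-j,\,n+1-i}$, so the involution $d\theta|_\n$ has trace $(-1)^n\ell$. Its $(-1)$-eigenspace has dimension $(b-(-1)^n\ell)/2=\ell(\ell-(-1)^n)$. This is even, and the determinant is $1$.

\subsection{The minimal $K$-type}

From now on $\K=\R$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\C^n$. Put
\[
z_j:=\frac{\mathbf e_{2j-1}+\sqrt{-1}\,\mathbf e_{2j}}{\sqrt2},\qquad z_{n+1-j}:=\bar z_j\qquad(1\le j\le\ell),
\]
and $z_{\ell+1}:=\mathbf e_n$ if $n$ is odd. Let $\epsilon_j$ be the weight of $\mathrm{SO}(2)^\ell$ on $z_j$, so that $\epsilon_{n+1-j}=-\epsilon_j$. Order weights lexicographically with respect to $\epsilon_1,\dots,\epsilon_\ell$. Then $\epsilon_1>\dots>\epsilon_n$. Set
\[
\mu:=\sum_{j=1}^\ell(n+2-2j)\,\epsilon_j .
\]
Call a finite-dimensional representation of $K$ \emph{small} if all its weights are $\le\mu$.

\begin{lem}\label{small}
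The sum $\tau$ of the small $K$-subrepresentations of $\pi$ is irreducible, with highest weight $\mu$. Every cochain in $\Hom_{K^0}(\wedge^b\p,\pi)$ takes values in $\tau$.
\end{lem}

\begin{proof}
The positive weights of $\p$ are the $\epsilon_i+\epsilon_j$ with $i\le j$ and $i+j\le n$, and their sum is $\mu$. So $\wedge^b\p$ is small. Every cochain is a sum of $K$-maps from $\wedge^b\p$ and from $\wedge^b\p\otimes\det$. This gives the second assertion, and shows that $\tau\neq0$.

Let $V$ be small and irreducible. The restriction of $D_k$ to $\mathrm O(2)$ is induced from the weights $k,k+2,\dots$ of $\mathrm{SO}(2)$. By \eqref{pin} and Frobenius reciprocity,
\[
\dim\Hom_K(V,\pi)\le\sum_{\nu\ge\mu}\dim V_\nu=\dim V_\mu\le1 .
\]
So $V$ occurs at most once in $\pi$, and only if its highest weight is $\mu$. No coordinate of $\mu$ vanishes, so such a $V$ is determined by the action of $-1\in K$. That action is prescribed by the central character of $\pi$.
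\end{proof}

For a function $h$ on $G$, put
\[
(Th)(g):=h(w_ng^{-t}),\qquad\text{that is,}\qquad Th=\theta(w_n.h).
\]
The operator $T$ commutes with right translation by $K$, so it acts on $\tau$ by a scalar $c$. On $\p$ we have $d\theta=-\mathrm{Ad}(w_n)$, and $w_n\in K^0$. Thus every cochain $\phi$ of degree $b$ satisfies
\begin{equation}\label{reduce}
\theta\phi=(-1)^b\,T\circ\phi=(-1)^bc\,\phi .
\end{equation}
It remains to find $c$, for which one nonzero vector of $\tau$ is enough.

\subsection{Functions on the flag manifold}

The realization of $\pi$ as a quotient of a principal series also appears in \cite{LLS}.

\begin{lem}\label{quot}
There is a continuous surjective $G$-map $q:C^\infty(B\backslash G)\to\pi$. It commutes with $T$.
\end{lem}

\begin{proof}
Put $\chi_a(x):=x^a|x|^{(1-n)/2}$. Then $C^\infty(B\backslash G)$ is the product of the characters $\chi_a\sgn^a$, $a=0,\dots,n-1$, of which $\ell$ carry a factor $\sgn$.

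A principal series has exactly one generic constituent. This constituent does not depend on the order of the factors, and it can be computed in stages. For $a\neq a'$, the representations $\chi_a\sgn\times\chi_{a'}$ and $\chi_a\times\chi_{a'}\sgn$ have the same generic constituent, an essentially discrete series \cite[Theorem 5.11]{JL}. We may therefore move the $\ell$ signs to $\chi_0,\dots,\chi_{\ell-1}$. For $a<\ell$, the generic constituent of $\chi_a\sgn\times\chi_{n-1-a}$ is $D_{n-2a}$. If $n$ is odd, the remaining factor is $\chi_\ell=\sgn^\ell$. So the generic constituent of $C^\infty(B\backslash G)$ is $\pi$.

The contragredient of $C^\infty(B\backslash G)$ is the standard module $|\cdot|^{(n-1)/2}\times\dots\times|\cdot|^{(1-n)/2}$. Every irreducible submodule of it is generic (\cite[Theorem 6.2]{Vo}, or \cite[Lemma 2.5]{J}). Hence it contains $\pi^\vee$, and $q$ is obtained by duality. By Lemma \ref{jacquet}, $q$ commutes with $\theta$, and therefore with $T$.
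\end{proof}

Let $Z$ be the matrix with columns $z_1,\dots,z_n$. For $X\subset\{1,\dots,n\}$ and $k\in K$, let $\Delta_X(k)$ be the minor of $kZ$ on the rows $X$ and the first $|X|$ columns. Put $X_j:=\{n-j+1,\dots,n\}$ and $Y:=\{2,4,\dots,2\ell\}$, and define
\[
f:=\Delta_Y\prod_{j=1}^{n-1}\Delta_{X_j}.
\]
Each row is used an even number of times. So $f$ is a function on $(B\cap K)\backslash K=B\backslash G$.

\begin{lem}\label{nonzero}
The vector $q(f)$ is nonzero and lies in $\tau$.
\end{lem}

\begin{proof}
Let $I_0:=1\times\sgn\times1\times\sgn\times\cdots$, with $n$ factors. Like every unitary principal series of $\GL_n(\R)$, it is irreducible (see \cite{Moe}). Its elements transform on the left under $\beta\in B$ by
\[
\chi(\beta)=\prod_i\sgn(\beta_{ii})^{i-1}|\beta_{ii}|^{(n+1)/2-i}.
\]
Let $V$ be the span of the functions $|\det|^{(1-n)/2}p_1\cdots p_{n-1}$ on $G$, where $p_j$ is any $j\times j$ minor on the rows $X_j$. It is finite-dimensional and stable under right translation. Its elements transform on the left by $\chi^{-1}$ and have no common zero.

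Multiplication $I_0\otimes V\to C^\infty(B\backslash G)$ is surjective. Indeed, for a real-valued basis $(v_i)$ of $V$ and $h\in C^\infty(B\backslash G)$,
\[
h=\sum_i\frac{h\,v_i}{\sum_jv_j^2}\cdot v_i .
\]
So $\{h\in I_0:q(hV)=0\}$ is a proper closed $G$-stable subspace of $I_0$. It must be zero.

Let $U_0\subset I_0$ be spanned by the functions whose restrictions to $K$ are the $\ell\times\ell$ minors on the rows $Y$. Let $U$ be the span of $U_0\cdot V$. We have just shown that $q(U)\ne0$. As a representation of $K$, the space $U$ is a quotient of
\[
\wedge^\ell\C^n\otimes\bigotimes_{j=1}^{n-1}\wedge^j\C^n .
\]
The largest weight of this tensor product is $(\epsilon_1+\dots+\epsilon_\ell)+\sum_{j=1}^n(n-j)\epsilon_j=\mu$. Its weight space is spanned by the product of the vectors $z_1\wedge\dots\wedge z_j$, and this product maps to $f$. So $U$ is small and $U_\mu=\C f$. By Lemma \ref{small}, $q(U)=\tau$. Hence $\C\,q(f)=\tau_\mu\neq0$.
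\end{proof}

\subsection{Computation of the sign}

\begin{lem}\label{minors}
One has $Tf=(-1)^{\ell(\ell+1)/2}f$.
\end{lem}

\begin{proof}
Let $w$ be the antidiagonal permutation matrix. Since $w_n\in(B\cap K)w$, we have $(Tf)(k)=f(wk)$ for $k\in K$. Let $s_j:=(-1)^{j(j-1)/2}$ be the sign of the reversal of $j$ letters. Put $u:=kZ$ and $d:=\det u$. Then $u^tu=w$, so $d^2=(-1)^\ell$ and $u^{-1}=wu^t$. Jacobi's identity for complementary minors of $u$ and $u^{-1}$ reads
\begin{equation}\label{jacobi}
\Delta_X(k)=(-1)^{\sum_{i\in X}i\,-\,j(j+1)/2}\,s_{n-j}\,d\,\Delta_{X^c}(k),\qquad j=|X| .
\end{equation}
Left multiplication by $w$ reverses the rows. Hence
\[
\Delta_{X_j}(wk)=s_j\,\Delta_{\{1,\dots,j\}}(k)=s_js_{n-j}\,d\,\Delta_{X_{n-j}}(k),
\]
and the product over $j=1,\dots,n-1$ is multiplied by $d^{n-1}$.

If $n$ is odd, the reversal preserves $Y$, and $\Delta_Y(wk)=s_\ell\Delta_Y(k)$. If $n$ is even, it sends $Y$ to $Y^c$, whose elements add up to $\ell^2$. In that case \eqref{jacobi} gives $\Delta_Y(wk)=s_\ell\Delta_{Y^c}(k)=s_\ell\,d\,\Delta_Y(k)$. In both cases
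\[
f(wk)=s_\ell\,d^{2\ell}f(k)=(-1)^{\ell(\ell+1)/2}f(k).\qedhere
\]
\end{proof}

By Lemmas \ref{quot}, \ref{nonzero} and \ref{minors}, $c=(-1)^{\ell(\ell+1)/2}$. If $n=2\ell+1$, then $b=\ell(\ell+1)$ and $m=\ell$. If $n=2\ell$, then $b=\ell^2$ and $m=\ell-1$. In either case $(-1)^bc=(-1)^{m(m+1)/2}$. By \eqref{reduce}, this proves Theorem \ref{sign}, and with it Theorem \ref{main}.

\end{document}
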